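\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[A short proof of the Brinkman-to-Darcy limit]{A short proof of the inviscid limit from Brinkman's to Darcy's model of tissue growth with nonlinear pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elbar and Skrzeczkowski (arXiv:2306.03752) showed that a two-species model of tissue growth with Brinkman's law and power-law pressure converges to the corresponding Darcy model as the viscosity vanishes. We give a simpler proof of their theorem. The pressure converges strongly by monotonicity, with no estimate on its time derivative. The velocity converges strongly because of one inequality, obtained by testing the Brinkman system with an explicit function. Neither an energy identity for the Darcy system nor the convergence of traces at the final time is needed, and the limit equation is not used in the argument.
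\end{abstract}

\maketitle

\section{Introduction}

Mechanical models describe a growing tissue by a density $\rho$ which is carried by a velocity field and changes through cell division and death. The motion is driven by the pressure $p=\rho^\gamma$. Under Darcy's law the velocity is $-\nabla p$, and $\rho$ solves an equation of porous medium type; see \cite{PQV} for one population and \cite{GPS,PX,Jacobs} for two. Brinkman's law accounts for viscosity and replaces $p$ by an elliptic regularization of it \cite{PV,DPSV}. Much of the literature on both laws concerns the incompressible limit $\gamma\to\infty$, which leads to free boundary problems.

This note is about the passage from one law to the other at a fixed exponent $\gamma>1$. On $Q=(0,T)\times\R^d$, two densities $u_\sigma$, $v_\sigma$ evolve by
\begin{equation}\label{eq:Brinkman}
\begin{gathered}
\p_t u_\sigma-\DIV(u_\sigma\nabla W_\sigma)=u_\sigma F(p_\sigma),\qquad
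\p_t v_\sigma-\DIV(v_\sigma\nabla W_\sigma)=v_\sigma G(p_\sigma),\\
-\sigma\Delta W_\sigma+W_\sigma=p_\sigma=(u_\sigma+v_\sigma)^\gamma .
\end{gathered}
\end{equation}
Setting the viscosity $\sigma$ equal to zero gives the Darcy system
\begin{equation}\label{eq:Darcy}
\p_t u-\DIV(u\nabla p)=uF(p),\qquad \p_t v-\DIV(v\nabla p)=vG(p),\qquad p=(u+v)^\gamma .
\end{equation}
The limit $\sigma\to0$ was justified by David, D\k{e}biec, Mandal and Schmidtchen \cite{DDMS} for $\gamma=1$, and by Elbar and Skrzeczkowski \cite{ES} for $\gamma>1$. Our purpose is to simplify the proof of the latter result. We need only part of its hypotheses.

\begin{Ass}\label{ass}
There is a constant $p_H>0$ for which the following holds.
\begin{enumerate}[label=(\Alph*)]
\item The growth rates $F$, $G$ are continuous on $[0,p_H]$.
\item The data $u^0,v^0\in L^1(\R^d)$ are nonnegative and $(u^0+v^0)^\gamma\le p_H$.
\end{enumerate}
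\end{Ass}

The elliptic equation is solved by $W_\sigma=K_\sigma*p_\sigma$, where the kernel $K_\sigma$ is nonnegative, has mass one, and has symbol $(1+\sigma|\xi|^2)^{-1}$. We omit the Lebesgue measure from integrals.

\begin{Def}[Weak solutions]\label{def}
Nonnegative functions $u_\sigma,v_\sigma\in L^\infty(0,T;L^1(\R^d)\cap L^\infty(\R^d))$ form a weak solution of \eqref{eq:Brinkman} with data $(u^0,v^0)$ if
\begin{equation}\label{eq:weak}
\int_Q u_\sigma\,\p_t\varphi+\int_{\R^d}u^0\varphi(0)=\int_Q u_\sigma\nabla W_\sigma\cdot\nabla\varphi-\int_Q u_\sigma F(p_\sigma)\,\varphi
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^d)$, and the same holds with $(v_\sigma,v^0,G)$ in place of $(u_\sigma,u^0,F)$. A weak solution $(u,v)$ of \eqref{eq:Darcy} is defined in the same way, with $p=(u+v)^\gamma$ in place of both $p_\sigma$ and $W_\sigma$, and with the requirement $\nabla p\in L^2(Q)$.
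\end{Def}

In \cite{ES} it is also assumed that $u^0+v^0$ has a finite second moment, and that $F,G\in C^1(\R)$ satisfy $F',G'\le-\alpha<0$ and $F(p_H)=G(p_H)=0$. Weak solutions with $p_\sigma\le p_H$ then exist \cite[Theorem 1.4]{ES}. The following statement applies to all such solutions, so it contains the main result of that paper, \cite[Theorem 1.5]{ES}.

\begin{thm}[Inviscid limit]\label{thm:main}
Let $\gamma>1$ and let Assumption \ref{ass} hold. For $\sigma\in(0,1)$, let $(u_\sigma,v_\sigma)$ be a weak solution of \eqref{eq:Brinkman} with data $(u^0,v^0)$ such that $p_\sigma\le p_H$. Every sequence $\sigma\to0$ has a subsequence along which
\begin{align*}
&u_\sigma\weak u,\quad v_\sigma\weak v &&\text{weakly* in $L^\infty(Q)$ and weakly in $L^q(Q)$, $1\le q<\infty$},\\
&p_\sigma\to p=(u+v)^\gamma &&\text{strongly in $L^q(Q)$, $1\le q<\infty$},\\
&W_\sigma\to p &&\text{strongly in $L^2(0,T;H^1(\R^d))$ and in $L^q(Q)$, $1<q<\infty$},
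\end{align*}
and $(u,v)$ is a weak solution of \eqref{eq:Darcy} with data $(u^0,v^0)$.
\end{thm}

We now describe the proof. Write $\rho_\sigma=u_\sigma+v_\sigma$ and $\rho=u+v$. Since the two species converge only weakly, the issue is the strong convergence of $\nabla W_\sigma$. As in \cite{DDMS,ES}, and earlier for Darcy systems in \cite{PX,LX,Jacobs}, we get it from the inequality
\begin{equation}\label{eq:goal}
\limsup_{\sigma\to0}\int_Q|\nabla W_\sigma|^2\le\int_Q|\nabla p|^2 .
\end{equation}
We start from the energy identity \eqref{eq:energy} of \cite{ES} and its consequence $p_\sigma-W_\sigma\to0$. From this point, the proof in \cite{ES} has four further parts: a bound on $\p_tp_\sigma$ derived from the pressure equation, a dedicated compactness lemma of Aubin--Lions--Simon type, the construction and convergence of traces at time $T$, and an energy identity for the Darcy system. The last one needs its own regularization, because $\rho^{\gamma-1}$ is not known to be an admissible test function. We replace these four parts by two applications of monotonicity.

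First, $\rho_\sigma$ is compact in $H^{-1}$, while $p_\sigma$ is close to $W_\sigma$, which is bounded in $H^1$. Hence $\int_Q(\rho_\sigma-\rho)(\rho_\sigma^\gamma-\rho^\gamma)\to0$, and the pressure converges strongly. Second, we test the equation for $\rho_\sigma$ with the solution $\phi$ of the linear ordinary differential equation
\[
h\,\p_t\phi+\phi=(\rho^{\gamma-1}-\delta)_+
\]
and subtract the result from the energy identity. The terms at time $T$ have a sign by Young's inequality, and the terms containing $\p_t\phi$ have a sign in the limit by the choice of $\phi$. What remains gives \eqref{eq:goal} as $h,\delta\to0$.

These tools are classical. The first step is Minty's argument \cite{Minty}, used for Darcy systems by Jacobs \cite[Section 3]{Jacobs}. The time regularization is due to Landes \cite{Landes} and is a standard way to obtain convergence of gradients in parabolic problems \cite{BMR}. Combining time averages with convexity goes back at least to Alt and Luckhaus \cite{AL}. The closest precedent for our second step is \cite[Section 4]{Jacobs}, where a time average started from an arbitrary smooth function and Young's inequality are used to prove an energy identity for the Darcy system. Here a truncated test function of this kind goes directly into the Brinkman system, which makes that identity unnecessary. Apart from basic functional analysis, the only result we quote is the DiPerna--Lions commutator lemma. It is applied at fixed $\sigma$, to justify the energy identity for weak solutions.

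The limit $\sigma\to0$ is an example of a nonlocal-to-local limit, like those in \cite{BE}, and it has been extended to anisotropic laws \cite{DS} and to continuous phenotypes \cite{DMS,LL}. David, Jacobs and Kim \cite{DJK} cover general pressure laws and the joint limit with $\gamma\to\infty$. They also avoid a bound on $\p_tp_\sigma$, by means of a family of energy equations, and they conclude by a comparison with the dissipation of the limit equation. We do not address this more singular setting.

\section{A priori estimates}

Let $\gamma'=\gamma/(\gamma-1)$, $Q_t=(0,t)\times\R^d$, $\rho^0=u^0+v^0$, and let $M$ bound $|F|$ and $|G|$ on $[0,p_H]$. Constants $C$ do not depend on $\sigma$. The total density solves
\begin{equation}\label{eq:sum}
\p_t\rho_\sigma=\DIV(\rho_\sigma\nabla W_\sigma)+R_\sigma,\qquad |R_\sigma|\le M\rho_\sigma,
\end{equation}
where $R_\sigma=u_\sigma F(p_\sigma)+v_\sigma G(p_\sigma)$. For fixed $\sigma$ we have $W_\sigma\in L^\infty(0,T;H^2(\R^d))$, so $\rho_\sigma\nabla W_\sigma$ and $R_\sigma$ belong to $L^1(Q)\cap L^2(Q)$. As usual, we take the representative of $\rho_\sigma$ in $C([0,T];H^{-1}(\R^d))$. It obeys the $L^1$ and $L^\infty$ bounds at every time, and for $t\in[0,T]$
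\begin{equation}\label{eq:test}
\int_{\R^d}\rho_\sigma(t)\phi(t)=\int_{\R^d}\rho^0\phi(0)+\int_{Q_t}\big(\rho_\sigma\p_t\phi-\rho_\sigma\nabla W_\sigma\cdot\nabla\phi+R_\sigma\phi\big).
\end{equation}
By density this holds for $\phi\in H^1(Q)$, and by a cutoff for bounded Lipschitz $\phi=\phi(x)$.

\begin{proposition}\label{prop:bounds}
We have the energy identity
\begin{equation}\label{eq:energy}
\frac1\gamma\int_{\R^d}p_\sigma(T)+\frac1{\gamma'}\int_Q\big(|\nabla W_\sigma|^2+\sigma|\Delta W_\sigma|^2\big)
=\frac1\gamma\int_{\R^d}(\rho^0)^\gamma+\int_Q\rho_\sigma^{\gamma-1}R_\sigma
\end{equation}
and the following estimates, uniformly in $\sigma$:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\rho_\sigma$, $p_\sigma$ and $W_\sigma$ are bounded in $L^\infty(0,T;L^1(\R^d)\cap L^\infty(\R^d))$;
\item\label{B} $\|\nabla W_\sigma\|_{L^2(Q)}\le C$ and $\|p_\sigma-W_\sigma\|_{L^2(Q)}\le C\sqrt\sigma$;
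\item\label{C} $\sup_{t}\int_{|x|>n}\rho_\sigma(t)\to0$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega_\eps$ be a standard mollifier in $x$. The commutator lemma (\cite[Lemma II.1]{DL}, in the form of \cite[Lemma 2.3]{Lions}) says that for $f\in L^2(\R^d)$ and $b\in H^1(\R^d;\R^d)$ the function
\[
\DIV(fb)*\omega_\eps-\DIV\big((f*\omega_\eps)\,b\big)
\]
has $L^1$ norm at most $C\|f\|_{L^2}\|b\|_{H^1}$ and tends to $0$ in $L^1(\R^d)$ as $\eps\to0$. Therefore $\rho^\eps=\rho_\sigma*\omega_\eps$ solves $\p_t\rho^\eps=\DIV(\rho^\eps\nabla W_\sigma)+R^\eps$ with $R^\eps\to R_\sigma$ in $L^1(Q)$. Multiplying by the bounded function $(\rho^\eps)^{\gamma-1}$ and integrating by parts gives
\[
\frac1\gamma\int_{\R^d}(\rho^\eps)^\gamma\,\Big|_{t=0}^{t=T}=\frac1{\gamma'}\int_Q(\rho^\eps)^\gamma\Delta W_\sigma+\int_Q(\rho^\eps)^{\gamma-1}R^\eps .
\]
Let $\eps\to0$. Since $p_\sigma=W_\sigma-\sigma\Delta W_\sigma$, we have $-\int_Qp_\sigma\Delta W_\sigma=\int_Q(|\nabla W_\sigma|^2+\sigma|\Delta W_\sigma|^2)$, and \eqref{eq:energy} follows.

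For bounded Lipschitz $\zeta=\zeta(x)\ge0$, \eqref{eq:test} and Gronwall's lemma give
\begin{equation}\label{eq:mass}
\int_{\R^d}\rho_\sigma(t)\zeta\le e^{MT}\Big(\int_{\R^d}\rho^0\zeta+\|\nabla\zeta\|_{L^\infty}\|\rho_\sigma\|_{L^2(Q)}\|\nabla W_\sigma\|_{L^2(Q)}\Big).
\end{equation}
The choice $\zeta=1$ bounds the mass. With $p_\sigma\le p_H$ and $W_\sigma=K_\sigma*p_\sigma$, this proves \ref{A}. The right-hand side of \eqref{eq:energy} is then bounded, which proves \ref{B}. Finally, \eqref{eq:mass} with $\zeta=\min\{1,|x|/n\}$ proves \ref{C}.
\end{proof}

\section{Strong convergence of the pressure}

Since $0\le u_\sigma,v_\sigma\le\rho_\sigma$, estimate \ref{A} provides a subsequence along which $u_\sigma\weak u$ and $v_\sigma\weak v$ weakly* in $L^\infty(Q)$. The limits are nonnegative and lie in $L^\infty(0,T;L^1(\R^d)\cap L^\infty(\R^d))$. By \ref{C}, the convergence is also weak in $L^q(Q)$ for $1\le q<\infty$. We fix this subsequence and set $\rho=u+v$, $p=\rho^\gamma$.

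\begin{proposition}\label{prop:pressure}
We have $\rho_\sigma\to\rho$ and $p_\sigma\to p$ in $L^q(Q)$ for $1\le q<\infty$. Moreover, $W_\sigma\to p$ in $L^q(Q)$ for $1<q<\infty$ and weakly in $L^2(0,T;H^1(\R^d))$.
\end{proposition}

\begin{proof}
By \eqref{eq:sum}, \ref{A} and \ref{B}, $\p_t\rho_\sigma$ is bounded in $L^2(0,T;H^{-1}(\R^d))$, so the maps $t\mapsto\rho_\sigma(t)$ are equicontinuous in $H^{-1}(\R^d)$. Their values are bounded in $L^2(\R^d)$ and have uniformly small $L^2$ tails by \ref{A} and \ref{C}. By Rellich's theorem they lie in a compact subset of $H^{-1}(\R^d)$. The Arzel\`a--Ascoli theorem now gives $\rho_\sigma\to\rho$ in $L^2(0,T;H^{-1}(\R^d))$.

For $a,b\ge0$ we have $|a-b|^{\gamma+1}\le(a-b)(a^\gamma-b^\gamma)$. Hence
\[
\int_Q|\rho_\sigma-\rho|^{\gamma+1}\le\int_Q(\rho_\sigma-\rho)\,W_\sigma+\int_Q(\rho_\sigma-\rho)(p_\sigma-W_\sigma)-\int_Q(\rho_\sigma-\rho)\,p .
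\]
The three terms tend to zero: the first because $W_\sigma$ is bounded in $L^2(0,T;H^1(\R^d))$, the second by \ref{B}, and the third by weak convergence. With \ref{A} and \ref{C}, this yields $\rho_\sigma\to\rho$ in $L^q(Q)$ for $1\le q<\infty$. The same holds for the pressure, as $|p_\sigma-p|\le C|\rho_\sigma-\rho|$. By \ref{B}, $W_\sigma\to p$ in $L^2(Q)$ and weakly in $L^2(0,T;H^1(\R^d))$. Interpolation with \ref{A} gives the other exponents.
\end{proof}

\section{Strong convergence of $\nabla W_\sigma$ and end of the proof}

\begin{proof}[Proof of \eqref{eq:goal}]
\emph{Step 1: the test function.} Fix $\delta,h>0$ and a nonnegative $\phi^0\in C_c^\infty(\R^d)$. Put
\[
\psi=(\rho^{\gamma-1}-\delta)_+=(p^{1/\gamma'}-\delta)_+ .
\]
This is a Lipschitz function of $p$ that vanishes where $p=0$. So $\psi$ belongs to $L^1(Q)\cap L^\infty(Q)$ and to $L^2(0,T;H^1(\R^d))$, and
\begin{equation}\label{eq:psi}
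\rho\,\nabla\psi=\frac1{\gamma'}\,\mathbf 1_{\{\psi>0\}}\nabla p,\qquad |p-\rho\psi|\le\delta\rho .
\end{equation}
Let $\phi$ solve $h\,\p_t\phi=\psi-\phi$ with $\phi(0)=\phi^0$, that is,
\begin{equation}\label{eq:phi}
\phi(t)=e^{-t/h}\phi^0+\frac1h\int_0^te^{-(t-s)/h}\psi(s)\diff s .
\end{equation}
Then $\phi$ is nonnegative and bounded, $\phi\in H^1(Q)$, and $\phi,\p_t\phi\in L^1(Q)$. For $z\ge0$ define
\[
B(z)=\int_0^z(s+\delta)^{\gamma'-1}\diff s\ \ge\ \frac{z^{\gamma'}}{\gamma'} .
\]
As $(\gamma-1)(\gamma'-1)=1$ and $\phi\ge0$, the three conditions $\rho>B'(\phi)$, $\rho^{\gamma-1}-\delta>\phi$ and $\psi>\phi$ are equivalent. Consequently
\begin{equation}\label{eq:sign}
\big(\rho-B'(\phi)\big)\,\p_t\phi=\frac1h\big(\rho-B'(\phi)\big)(\psi-\phi)\ge0\qquad\text{a.e. in }Q .
\end{equation}

\emph{Step 2: an inequality at fixed $\sigma$.} Young's inequality and \eqref{eq:test} give
\begin{align*}
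\frac1\gamma\int_{\R^d}p_\sigma(T)&\ge\int_{\R^d}\big(\rho_\sigma(T)\phi(T)-B(\phi(T))\big)\\
&=\int_{\R^d}\big(\rho^0\phi^0-B(\phi^0)\big)+\int_Q\Big(\big(\rho_\sigma-B'(\phi)\big)\p_t\phi-\rho_\sigma\nabla W_\sigma\cdot\nabla\phi+R_\sigma\phi\Big).
\end{align*}
We insert this in \eqref{eq:energy} and use $R_\sigma(\rho_\sigma^{\gamma-1}-\phi)\le M|p_\sigma-\rho_\sigma\phi|$. The result is
\begin{equation}\label{eq:key}
\begin{split}
\frac1{\gamma'}\int_Q|\nabla W_\sigma|^2\le I_\delta&+\int_Q\rho_\sigma\nabla W_\sigma\cdot\nabla\phi+M\int_Q|p_\sigma-\rho_\sigma\phi|\\
&-\int_Q\big(\rho_\sigma-B'(\phi)\big)\p_t\phi,
\end{split}
\end{equation}
where $I_\delta=\int_{\R^d}\big(\frac1\gamma(\rho^0)^\gamma-\rho^0\phi^0+B(\phi^0)\big)$ depends neither on $\sigma$ nor on $h$.

\emph{Step 3: the limits.} Let $\sigma\to0$ in \eqref{eq:key}. Every term on the right converges by Proposition \ref{prop:pressure}. For the flux term, note that $\rho_\sigma\nabla\phi\to\rho\nabla\phi$ in $L^2(Q)$ by dominated convergence, while $\nabla W_\sigma\weak\nabla p$. The limit of the last integral is nonnegative by \eqref{eq:sign}, so
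\[
\frac1{\gamma'}\limsup_{\sigma\to0}\int_Q|\nabla W_\sigma|^2\le I_\delta+\int_Q\rho\,\nabla p\cdot\nabla\phi+M\int_Q|p-\rho\phi| .
\]
Now let $h\to0$. In \eqref{eq:phi}, the first term tends to zero in $L^2(0,T;H^1(\R^d))$, and the second is the convolution of $\psi\mathbf 1_{(0,T)}$ with an approximate identity in time. Thus $\phi\to\psi$ in $L^2(0,T;H^1(\R^d))$. Since $\rho\in L^2(Q)\cap L^\infty(Q)$, we obtain from \eqref{eq:psi}
\[
\frac1{\gamma'}\limsup_{\sigma\to0}\int_Q|\nabla W_\sigma|^2\le I_\delta+\frac1{\gamma'}\int_Q|\nabla p|^2+M\delta\int_Q\rho .
\]
As $\delta\to0$, the last term vanishes and
\[
I_\delta\to\int_{\R^d}\Big(\frac{(\rho^0)^\gamma}\gamma-\rho^0\phi^0+\frac{(\phi^0)^{\gamma'}}{\gamma'}\Big).
\]
This integral tends to zero when $\phi^0\to(\rho^0)^{\gamma-1}$ in $L^{\gamma'}(\R^d)$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
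Weak convergence and \eqref{eq:goal} imply $\nabla W_\sigma\to\nabla p$ in $L^2(Q)$. The other convergences were proved in Section 3. For a test function $\varphi$ we therefore have $\nabla W_\sigma\cdot\nabla\varphi\to\nabla p\cdot\nabla\varphi$ and $F(p_\sigma)\varphi\to F(p)\varphi$ in $L^1(Q)$. Since $u_\sigma\weak u$ weakly* in $L^\infty(Q)$, we can pass to the limit in \eqref{eq:weak}. The equation for $v$ is obtained in the same way.
\end{proof}

\begin{rem}
The proofs of the strong convergences use the equations for the two species only through \eqref{eq:sum}. They apply without change to any finite number of species.
\end{rem}

\begin{rem}
The nonnegativity in Definition \ref{def} is used in \cite{ES} as well, and it is no restriction. Apply the mollification in the proof of Proposition \ref{prop:bounds} to the equation for $u_\sigma$, with the square of the negative part in place of the power $\gamma$. This gives
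\[
\frac{\diff}{\diff t}\|(u_\sigma)_-\|_{L^2}^2\le\Big(\frac{p_H}\sigma+2M\Big)\|(u_\sigma)_-\|_{L^2}^2 .
\]
Hence $u^0\ge0$ forces $u_\sigma\ge0$, and likewise for $v_\sigma$.
\end{rem}

\end{document}
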